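\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\q}{{\mathbf{q}}}
\newcommand{\p}{{\mathbf{p}}}
\newcommand{\hh}{{\mathbf{h}}}
\newcommand{\vv}{{\mathbf{v}}}

\begin{document}

\title[A short proof of the Palais-Smale condition]{A short proof of the Palais-Smale condition for the Hamiltonian action in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Asselle and Starostka: the Hamiltonian action in the cotangent bundle of a closed manifold satisfies the Palais-Smale condition on loops with position of class $H^s$ and momentum of class $H^{1-s}$, $s\in(\frac12,1)$. We lift the loops to the unitary frame bundle and apply one elementary compactness criterion twice. The same argument covers all Hamiltonians satisfying the quadratic growth conditions of Abbondandolo and Schwarz.
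\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold, let $\T:=\R/\Z$, and let $H:\T\times T^*M\to\R$ be smooth. We use $g$ to identify $T^*M$ with $TM$, and write a dot for the scalar product. The one-periodic orbits of $H$ are the critical points of the \textit{Hamiltonian action}
\begin{equation}
\A_H(\q,\p):=\int_0^1\big(\dot\q\cdot\p-H(t,\q,\p)\big)\,\diff t.
\label{action}
\end{equation}
In $\R^{2n}$ and on tori the action can be studied on loops of class $H^{1/2}$, an approach going back to Rabinowitz \cite{Rab} and Conley-Zehnder \cite{CZ}. Such loops need not be continuous, which is an obstacle on general manifolds. In cotangent bundles, Hofer and Viterbo \cite{HV} took $\q$ of class $H^1$ and $\p$ of class $L^2$, at the price of a loss of compactness. Asselle and Starostka \cite{AS1} found that compactness is restored between these two cases, on the manifold $\M^{1-s}$ of pairs $(\q,\p)$ with $\q$ of class $H^s$ and $\p$ of class $H^{1-s}$, $s\in(\frac12,1)$. We endow $\M^{1-s}$ with their Riemannian metric, which is recalled in Section \ref{s:setting}.

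A \textit{Palais-Smale sequence} is a sequence along which $\A_H$ converges and the norm of $\diff\A_H$ tends to zero. The \textit{Palais-Smale condition} asks that each such sequence have a converging subsequence. To state the theorem, let $\partial_qH$ and $\partial_pH$ be the horizontal and vertical gradients of $H$ for the Levi-Civita connection. We use the growth conditions of Abbondandolo and Schwarz \cite{AbS}: for some $a,b>0$,
\begin{gather}
\partial_pH\cdot p-H\geq a|p|^2-b, \tag{H1}\label{H1}\\
|\partial_qH|\leq b\,(1+|p|^2),\qquad |\partial_pH|\leq b\,(1+|p|). \tag{H2}\label{H2}
\end{gather}

\begin{thm}
\label{thm:main}
Let $(M,g)$ be a closed Riemannian manifold, and let $H:\T\times T^*M\to\R$ be a smooth function satisfying \eqref{H1} and \eqref{H2}. Then the Palais-Smale condition holds for $\A_H:\M^{1-s}\to\R$, for all $s\in(\frac12,1)$.
\end{thm}

If $H=\frac12|p|^2+c$ outside a compact set, then $\partial_qH=0$ and $\partial_pH=p$ there, so both conditions hold. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.1]{AS1}. It also contains the extension to magnetic and potential terms noted in \cite[Section 2.1]{AS2}. We refer to these two papers for the applications, to closed characteristics and to Morse homology respectively.

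A Palais-Smale sequence $(\q_n,\p_n)$ solves Hamilton's equations up to small errors. The difficulty is that the errors are measured in norms which depend on the loops $\q_n$, about which nothing is known in advance. The proof in \cite{AS1}, the only one we are aware of, estimates the eigenvalues of the covariant Laplacian along a loop and uses the L\"owner-Heinz theorem to compare these norms with those of an ambient Euclidean space. It then derives a priori bounds in four steps, confines a subsequence to one chart by the Arzel\`a-Ascoli theorem, and concludes from the equivalence of the two families of norms on that chart.

We need no eigenvalue asymptotics, operator monotonicity or localization. Along each loop we choose a frame $E$ in which the covariant derivative has constant bounded coefficients. In this frame the loop-dependent norms are the ordinary Sobolev norms, up to a factor $5$. The main point is then to estimate the pair $z=(\q,E)$ instead of $\q$ alone. This pair satisfies a first order equation in a compact manifold, and the only rough term of the equation is a smooth function of $z$ times the Palais-Smale error. Its norm is at most $o(1)(1+\|z\|_{H^s})$, so it can be absorbed. This gives boundedness and convergence at once.

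The ingredients are classical. Fourier expansions of vector fields along a loop by means of the holonomy are discussed, for instance, in \cite{CS,Mor}. The equation for $z$ is a periodic version of Cartan's development, see \cite[Chapter III]{KN}. Product estimates are a standard tool for differential equations driven by paths of regularity above $\frac12$, see \cite{FS,PT}. The idea of testing $\diff\A_H$ on the vertical vector $(0,\p)$ is taken from \cite[Lemma 2.8]{AS1}, and is also behind condition \eqref{H1}.

\vspace{2mm}

\textbf{Structure of the paper.} Section \ref{s:2} describes the setting and contains the proof of Theorem \ref{thm:main}. The statement presupposes, as in \cite{AS1}, that $\A_H$ is of class $C^1$ and that the metric, given by a formula at smooth loops, extends continuously to $\M^{1-s}$. We verify this in Appendix \ref{app}, so that no result of \cite{AS1} is used.

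\section{The Hamiltonian action functional}
\label{s:2}

We fix $s\in(\frac12,1)$. The letter $C$ stands for constants which may change from line to line, but never depend on the index of a sequence.

\subsection{Sobolev spaces on the circle}

For $r\in\R$, let $H^r$ be the Sobolev space of distributions on $\T$ with values in a given finite dimensional Euclidean or Hermitian space, with norm
$$\|u\|_r^2:=\sum_{k\in\Z}w_k^{2r}|\hat u(k)|^2,\qquad w_k:=|1+2\pi ik|.$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$-norm and the $L^2$-product. Three standard facts will be used.
\begin{itemize}
\item[(S1)] The inclusions $L^2\subset H^{s-1}$ and $L^1\subset H^{-s}$ are compact.
\item[(S2)] If $|r|\leq s$, then $\|fu\|_r\leq C\|f\|_s\|u\|_r$.
\item[(S3)] If $F$ is a smooth map between Euclidean spaces and $Z$ is a compact set, then $\|F(z)\|_s\leq C(1+\|z\|_s)$ for all $z\in H^s$ with values in $Z$.
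\end{itemize}
Indeed, (S1) follows from $w_k^{s-1}\to0$ and from $|\hat u(k)|\leq\|u\|_{L^1}$, $\sum w_k^{-2s}<\infty$. For $r\geq0$, (S2) follows from $w_k^r\leq2^r(w_l^r+w_{k-l}^sw_l^{r-s})$ and $\ell^1*\ell^2\subset\ell^2$, because $\|\hat f\|_{\ell^1}\leq C\|f\|_s$ and $\|w^{r-s}\hat u\|_{\ell^1}\leq C\|u\|_r$. For $r<0$ it follows by duality. Finally, (S3) holds because $F$ is bounded and Lipschitz on $Z$, and $\|u\|_s^2$ is equivalent to $\|u\|^2+\int_0^1\|u(\cdot+\tau)-u\|^2\,\tau^{-1-2s}\,\diff\tau$.

Our compactness criterion is the following.

\begin{lem}
\label{lem:criterion}
Let $X$ be a Banach space compactly embedded in $H^{r-1}$, and let $0\leq\epsilon_n\to0$. Suppose that $u_n\in H^r$ satisfies $u_n+\dot u_n=f_n+e_n$, where
$$\|f_n\|_X\leq C\big(1+\epsilon_n\|u_n\|_r\big),\qquad\|e_n\|_{r-1}\leq C\epsilon_n\big(1+\|u_n\|_r\big).$$
Then $(u_n)$ is precompact in $H^r$.
\end{lem}

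\begin{proof}
The map $u\mapsto u+\dot u$ is an isometry of $H^r$ onto $H^{r-1}$. Thus $\|u_n\|_r\leq C+C\epsilon_n\|u_n\|_r$, and $(u_n)$ is bounded in $H^r$. It follows that $(f_n)$ is bounded in $X$ and that $e_n\to0$ in $H^{r-1}$. Hence $(u_n+\dot u_n)$ is precompact in $H^{r-1}$.
\end{proof}

\subsection{The setting}
\label{s:setting}

Let $m:=\dim M$. As in \cite[Section 2]{AS1}, we regard $M$ as isometrically embedded in some $\R^N$. Let $\Pi(x)$ be the orthogonal projection of $\R^N$ onto $T_xM$, and extend $\Pi$ to a smooth matrix-valued function on $\R^N$. The mixed regularity loop space is the closed Hilbert submanifold
$$\M^{1-s}=\big\{(\q,\p)\in H^s(\T,\R^N)\times H^{1-s}(\T,\R^N)\ \big|\ \q(\T)\subset M,\ \Pi(\q)\p=\p\big\}.$$
On it, the first term of \eqref{action} is the pairing of $H^{s-1}$ with $H^{1-s}$.

Along a smooth loop $\q$, the covariant derivative $\nabla\xi=\Pi(\q)\dot\xi$ is skew-adjoint in $L^2(\q^*TM)$ and defines the norms
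$$\|\xi\|_{\q,r}:=\|(1-\nabla^2)^{r/2}\xi\|,\qquad r\in\R.$$
The norms $\|\cdot\|_{\q,r}$ and $\|\cdot\|_{\q,-r}$ are dual under the $L^2$-product. The velocity of a path $\sigma\mapsto(\q_\sigma,\p_\sigma)$ in $\M^{1-s}$ is described by its horizontal part $\hh=\partial_\sigma\q$ and its vertical part $\vv=\Pi(\q)\partial_\sigma\p$. The Riemannian metric of \cite{AS1} is given at smooth pairs $(\q,\p)$, which are dense, by
\begin{equation}
\|(\hh,\vv)\|_{\M^{1-s}}^2:=\|\hh\|_{\q,s}^2+\|\vv\|_{\q,1-s}^2.
\label{metric}
\end{equation}
At a smooth pair, an integration by parts gives
\begin{equation}
\diff\A_H(\q,\p)[\hh,\vv]=\langle\dot\q-\partial_pH,\vv\rangle-\langle\nabla\p+\partial_qH,\hh\rangle,
\label{differential}
\end{equation}
where the gradients of $H$ are evaluated at $(t,\q(t),\p(t))$. So the dual norm of the differential is given by
\begin{equation}
\|\diff\A_H(\q,\p)\|^2=\|\dot\q-\partial_pH\|_{\q,s-1}^2+\|\nabla\p+\partial_qH\|_{\q,-s}^2.
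\label{dualnorm}
\end{equation}

We now express these norms in a frame. It is convenient to complexify $TM$, and to extend $\nabla$, $\Pi(x)$ and $\diff\Pi(x)$ complex linearly. The unitary frame bundle is the compact set
$$Z:=\big\{(x,A)\in M\times\C^{N\times m}\ \big|\ A^*A=I,\ AA^*=\Pi(x)\big\}.$$

\begin{lem}
\label{lem:frame}
Every smooth loop $\q$ in $M$ has a smooth lift $(\q,E):\T\to Z$ such that, column by column,
$$\nabla E=EB,\qquad B=\mathrm{diag}(i\theta_1,\dots,i\theta_m),$$
with constants $\theta_j\in[-\pi,\pi]$. For all $|r|\leq1$ and all smooth vector fields $\xi$ along $\q$,
\begin{equation}
\tfrac15\|E^*\xi\|_r\leq\|\xi\|_{\q,r}\leq5\|E^*\xi\|_r.
\label{five}
\end{equation}
\end{lem}

\begin{proof}
Parallel transport around $\q$ is a unitary map of $T_{\q(0)}M\otimes\C$. Choose an orthonormal eigenbasis, with eigenvalues $e^{-i\theta_j}$, $|\theta_j|\leq\pi$, and extend it to parallel fields $X_j(t)$, $t\in\R$. The fields $E_j(t):=e^{i\theta_jt}X_j(t)$ are one-periodic and orthonormal, and $\nabla E_j=i\theta_jE_j$. We take them as the columns of $E$.

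The fields $e^{2\pi ikt}E_j$ form an $L^2$-orthonormal basis of eigenvectors of $\nabla$, with eigenvalues $i(2\pi k+\theta_j)$. So, with $u:=E^*\xi$,
\begin{equation}
\|\xi\|_{\q,r}^2=\sum_{j,k}|1+i(2\pi k+\theta_j)|^{2r}\,|\hat u_j(k)|^2.
\label{fourier}
\end{equation}
The numbers $|1+i(2\pi k+\theta_j)|$ and $w_k$ are at least $1$ and differ by at most $\pi$. Their ratio therefore lies in $[\frac15,5]$.
\end{proof}

Differentiating $E=\Pi(\q)E$ gives $\dot E=\diff\Pi(\q)[\dot\q]E+EB$. Since $\dot\q=EE^*\dot\q$, the lift $z:=(\q,E)$ solves
\begin{equation}
\dot z=F(z)E^*\dot\q+(0,EB),\qquad\text{where}\quad F(x,A)v:=\big(Av,\ \diff\Pi(x)[Av]A\big).
\label{development}
\end{equation}
Here $F(x,A)$ is a linear map defined on $\C^m$. It depends smoothly on $(x,A)\in\R^N\times\C^{N\times m}$, and $F$ is the same for all loops.

\subsection{The Palais-Smale condition}

We apply Lemma \ref{lem:criterion} first to the components of the momentum in the frame, and then to the lifted loop.

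\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\q_n,\p_n)$ be a Palais-Smale sequence. By continuity and density, we can replace its $n$-th term with a smooth pair at distance less than $\frac1n$ in $H^s\times H^{1-s}$, changing $\A_H$ and $\|\diff\A_H\|$ by less than $\frac1n$. So we may assume that all terms are smooth. Let $E_n,B_n$ be given by Lemma \ref{lem:frame}, and set $\epsilon_n:=\|\diff\A_H(\q_n,\p_n)\|\to0$. By \eqref{dualnorm} and \eqref{five}, the errors
$$\alpha_n:=E_n^*(\dot\q_n-\partial_pH),\qquad\beta_n:=E_n^*(\nabla\p_n+\partial_qH)$$
satisfy
\begin{equation}
\|\alpha_n\|_{s-1}\leq5\epsilon_n,\qquad\|\beta_n\|_{-s}\leq5\epsilon_n.
\label{errors}
\end{equation}

\vspace{2mm}

\textbf{Step 1.} \textit{The sequence $y_n:=E_n^*\p_n$ is precompact in $H^{1-s}$.} From $\p_n=E_ny_n$ we get $E_n^*\nabla\p_n=\dot y_n+B_ny_n$, that is,
$$y_n+\dot y_n=f_n+\beta_n,\qquad f_n:=y_n-B_ny_n-E_n^*\partial_qH.$$
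By \eqref{H1}, \eqref{differential} and \eqref{five},
$$a\|\p_n\|^2-b\leq\A_H(\q_n,\p_n)-\diff\A_H(\q_n,\p_n)[0,\p_n]\leq C+5\epsilon_n\|y_n\|_{1-s}.$$
Together with \eqref{H2} and $|y_n|=|\p_n|$, this gives
$$\|f_n\|_{L^1}\leq C\big(1+\|\p_n\|^2\big)\leq C\big(1+\epsilon_n\|y_n\|_{1-s}\big).$$
In view of \eqref{errors} and (S1), Lemma \ref{lem:criterion} applies with $r=1-s$ and $X=L^1$.

\vspace{2mm}

\textbf{Step 2.} \textit{The sequence $z_n:=(\q_n,E_n)$ is precompact in $H^s$.} By \eqref{development},
$$z_n+\dot z_n=g_n+F(z_n)\alpha_n,\qquad g_n:=z_n+(0,E_nB_n)+F(z_n)E_n^*\partial_pH.$$
All $z_n$ take values in the compact set $Z$, so $|g_n|\leq C(1+|y_n|)$ by \eqref{H2}. Hence $(g_n)$ is bounded in $L^2$ by Step 1. Since $|s-1|\leq s$, we obtain from (S2), (S3) and \eqref{errors} that
$$\|F(z_n)\alpha_n\|_{s-1}\leq C\|F(z_n)\|_s\|\alpha_n\|_{s-1}\leq C\epsilon_n\big(1+\|z_n\|_s\big).$$
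So Lemma \ref{lem:criterion} applies with $r=s$ and $X=L^2$.

\vspace{2mm}

Along a subsequence, $\q_n$ and $E_n$ thus converge in $H^s$, and $y_n$ converges in $H^{1-s}$. By (S2), $\p_n=E_ny_n$ converges in $H^{1-s}$ along the same subsequence. As $\M^{1-s}$ is closed in $H^s\times H^{1-s}$, the proof is complete.
\end{proof}

\begin{rmk}
The frame is estimated together with the loop because smallness in $\|\cdot\|_{\q,s-1}$ does not by itself imply smallness in $H^{s-1}(\T,\R^N)$. To see this we adapt the example in \cite[Appendix B]{AS1}. On the unit circle in $\C=\R^2$, take $\q_n(t)=e^{2\pi int}$ and $\xi_n(t)=\cos(2\pi nt)\,i\q_n(t)$. The field $i\q_n$ is parallel, so $\|\xi_n\|_{\q_n,s-1}=w_n^{s-1}/\sqrt2\to0$. However, $\xi_n$ has mean value $i/2$, so $\|\xi_n\|_{s-1}\geq\frac12$.
\end{rmk}

\appendix

\section{The action and the metric at non-smooth loops}
\label{app}

Here we check that the objects in Theorem \ref{thm:main} are well defined. We use the standard fact that composition with a smooth map is a smooth operation on $H^s$, $s>\frac12$. Together with (S2), this is what makes $\M^{1-s}$ a Hilbert bundle over $H^s(\T,M)$ and a submanifold of $H^s\times H^{1-s}$; see also \cite[Section 2]{BHM}. Let $\rho$ be the nearest point retraction onto $M$ of a small tubular neighborhood.

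Smooth pairs are dense: if $(\q',\p')$ is a mollification of $(\q,\p)\in\M^{1-s}$, then $(\rho(\q'),\Pi(\rho(\q'))\p')$ is a smooth element of $\M^{1-s}$ close to $(\q,\p)$.

The action is of class $C^1$. Its first term is a bounded bilinear form on $H^s\times H^{1-s}$. For the second term, extend $H$ by $H(t,\rho(x),\Pi(\rho(x))y)$. By \eqref{H2}, the derivatives of the extension in $x$ and $y$ are bounded by $C(1+|y|^2)$ and $C(1+|y|)$. By dominated convergence they define continuous maps from an open subset of $C^0\times L^2$ to $L^1$ and $L^2$ respectively. So the second term is of class $C^1$ on this open set, which contains $\M^{1-s}$.

It remains to consider the metric. For $r\in[0,s]$ and a smooth loop $\q$, define a quadratic form on $H^r(\T,\R^N)$ by $Q^r_\q(\xi):=\|\Pi(\q)\xi\|_{\q,r}^2$.

\begin{lem}
\label{lem:extension}
The map $\q\mapsto Q_\q^r$ extends to a norm-continuous map on $H^s(\T,M)$. For each $\q\in H^s(\T,M)$, the form $Q^r_\q$ is equivalent to $\|\cdot\|_r^2$ on $\{\xi\in H^r\,|\,\Pi(\q)\xi=\xi\}$.
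\end{lem}

\begin{proof}
Let smooth loops $\q_n$ converge to $\q$ in $H^s$, and let $E_n,B_n$ be as in Lemma \ref{lem:frame}. Then $P_n:=\Pi(\q_n)$ converges to $P:=\Pi(\q)$ in $H^s$. Given $\eta>0$, choose a smooth matrix-valued function $S$ with $\|\dot P-S\|_{s-1}<\eta$, and write
$$E_n+\dot E_n=(E_n+E_nB_n+SE_n)+(\dot P_n-S)E_n.$$
The first summand is bounded in $L^2$. By (S2), the second has $H^{s-1}$-norm at most $C\eta\|E_n\|_s$ for large $n$, with $C$ independent of $\eta$. One small value of $\eta$ shows that $(E_n)$ is bounded in $H^s$. As $\eta$ is arbitrary, (S1) then shows that $(E_n+\dot E_n)$ is totally bounded in $H^{s-1}$. So, along a subsequence, $E_n\to E$ in $H^s$ and $B_n\to B$, where
$$E^*E=I,\qquad EE^*=P,\qquad P\dot E=EB.$$
The function $\theta\mapsto|1+i\theta|^r$ is $1$-Lipschitz. Hence, by \eqref{fourier} and (S2), the forms $Q^r_{\q_n}$ converge in norm along this subsequence to
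\begin{equation}
Q^r_\q(\xi):=\big\|\big(1-(\partial_t+B)^2\big)^{r/2}E^*\xi\big\|^2.
\label{limit}
\end{equation}

This limit depends only on $\q$. Indeed, let $(E',B')$ be another pair obtained in this way. Then $U:=E^*E'$ is pointwise unitary, $E^*=U(E')^*$, and
$$\dot U=(P\dot E)^*E'+E^*P\dot E'=-BU+UB'.$$
So $U$ is smooth and conjugates $\partial_t+B'$ to $\partial_t+B$, and both pairs give the same form \eqref{limit}. Thus $Q^r$ has a limit at every point of $H^s(\T,M)$, and therefore extends continuously. Finally, $Q^r_\q(\xi)$ is equivalent to $\|E^*\xi\|_r^2$ as in \eqref{five}, and by (S2) this is equivalent to $\|\xi\|_r^2$ when $\xi=EE^*\xi$.
\end{proof}

The tangent vector to $\M^{1-s}$ at $(\q,\p)$ with horizontal part $\hh$ and vertical part $\vv$ is $(\hh,\zeta)\in H^s\times H^{1-s}$, where $\zeta=\vv+\diff\Pi(\q)[\hh]\p$ and $\vv=\Pi(\q)\zeta$. By Lemma \ref{lem:extension} and (S2), the form $Q^s_\q(\hh)+Q^{1-s}_\q(\zeta)$ depends continuously on $(\q,\p)$, and on each tangent space it is equivalent to $\|\hh\|_s^2+\|\zeta\|_{1-s}^2$. It is therefore a continuous Riemannian metric on $\M^{1-s}$, and by density it is the only one satisfying \eqref{metric}.

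\end{document}
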